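# Near-Optimal Spanners in Bounded-Deletion Streams via Frozen Cluster Tables

Claude

*Autonomous unpublished manuscript*

## Abstract

A $t$-spanner of a graph is a subgraph that preserves all distances up to a factor of $t$. When edges are only inserted, a $(2k-1)$-spanner can be computed in one pass with $\tilde O(n^{1+1/k})$ bits. When deletions are unrestricted, no one-pass algorithm with constant stretch and truly subquadratic space is known. For streams with at most $f$ deletions, Khanna, Konrad and Putterman recently obtained stretch $O(\log n\log\log n)$ with $\tilde O(n^{4/3}f^{1/3})$ bits.

Our first result is a randomized one-pass algorithm that computes a $(2k+1)$-spanner with
$$\tilde O\Big(n^{1+1/k}+n\sqrt f\cdot\big(n/\sqrt f\big)^{1/(2k-1)}\Big)$$
bits. This gives stretch $5$ at the previous space bound, and stretch $O(\log n/\log\log n)$ with $\tilde O(n\sqrt f)$ bits. The stretch improves to $2k-1$ on every edge, except those whose two endpoints both lose exceptionally many edges.

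Our second result is that the displayed space is necessary for stretch $2k-1$, even on streams with no exceptional vertex. This holds unconditionally for $k\in\{1,2,3,5\}$, and for every fixed $k$ under the Erdős girth conjecture. For these $k$, the tradeoff between stretch, space and deletions is therefore determined up to polylogarithmic factors in the space and an additive $2$ in the stretch.

## 1 Introduction

A subgraph $H$ of an undirected graph $G$ is a *$t$-spanner* if $\mathrm{dist}_H(u,v)\le t\cdot\mathrm{dist}_G(u,v)$ for all vertices $u,v$. It suffices to check this for the edges $uv$ of $G$. In the streaming spanner problem, an $n$-vertex graph is presented as a sequence of edge insertions and deletions. The algorithm reads the sequence once and then outputs a spanner of the final graph. The aim is to use as little memory as possible. Graphs are unweighted, and $\tilde O$ suppresses factors polylogarithmic in $n$.

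The two extreme cases behave very differently. Without deletions, $\tilde O(n^{1+1/k})$ bits suffice for stretch $2k-1$ [ADD+93, Bas08, Elk11], and this is optimal under the Erdős girth conjecture. With unrestricted deletions, the known algorithms of comparable quality make several passes [AGM12, KW14]. In one pass, Filtser, Kapralov and Nouri [FKN21] obtain stretch $\tilde O(n^{2/3})$ in near-linear space, and their space is nearly quadratic at polylogarithmic stretch. Chen, Khanna and Li [CKL22] showed that the exponent $2/3$ is optimal for a restricted class of linear sketches.

*Bounded-deletion streams* lie between these extremes: insertions are unlimited, but there are at most $f$ deletions. They have been studied for maximal matching [KKD25] and spanning trees [CHH+26]; see [JW18] for a related model. For spanners, a subgraph that tolerates any $f$ deletions may need $\Omega(n\min\{f,n\})$ edges, so storing such a subgraph saves nothing once $f\ge n$. Khanna, Konrad and Putterman [KKP26] got past this obstacle. For a stream fixed in advance, they compute an $O(\log n\log\log n)$-spanner with $\tilde O(n^{4/3}f^{1/3})$ bits. They reach $\tilde O(n\sqrt f)$ bits only in the static setting, where the whole graph can be inspected before the sketch is built. This leaves open whether $\tilde O(n\sqrt f)$ bits suffice in a stream, and how much space constant stretch requires.

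**The algorithm.** For $1\le f\le n^2$, define
$$D=D(n,f,k)=n^{1/k}+\sqrt f\cdot\big(n/\sqrt f\big)^{1/(2k-1)}.$$
Call a vertex *heavy* if more than $D$ distinct edges incident to it are deleted during the stream.

**Theorem 1.1 (Upper bound).** *Let $1\le k\le\log n$ be an integer and let $1\le f\le n^2$. There is a randomized one-pass algorithm that uses $O(k^2nD\log^5n)$ bits and has the following guarantee on every fixed stream with at most $f$ deletions. With probability $1-O(1/n)$, it outputs a subgraph $H$ of the final graph $G$ such that, for every edge $vw$ of $G$:*

- *$\mathrm{dist}_H(v,w)\le 2k+1$; and*
- *$\mathrm{dist}_H(v,w)\le 2k-1$, unless both $v$ and $w$ are heavy.*

The table lists some special cases.

| | Deletions | Stretch | Space |
|---|---|---|---|
| [KKP26] | $f$ | $O(\log n\log\log n)$ | $\tilde O(n^{4/3}f^{1/3})$ |
| Theorem 1.1 | $f$ | $5$ | $\tilde O(n^{4/3}f^{1/3})$ |
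| Theorem 1.1 | $f$ | $O(\log n/\log\log n)$ | $\tilde O(n\sqrt f)$ |
| Theorem 1.1 | $n^{1/k}$ | $2k-1$ | $\tilde O(n^{1+1/k})$ |

The third row closes the gap between the streaming and static spanner bounds of [KKP26], and it lowers the stretch of both. In the last row no vertex can be heavy, so $n^{1/k}$ deletions cost only polylogarithmic factors over the insertion-only model.

**The lower bound.** The girth conjecture for $k$ asserts that there are $N$-vertex graphs with $\Omega(N^{1+1/k})$ edges and no cycle of length at most $2k$. It is known for $k\in\{1,2,3,5\}$, by complete graphs, projective planes and the graphs of [Ben66].

**Theorem 1.2 (Lower bound).** *Fix a $k$ for which the girth conjecture holds, and let $1\le f\le n^2$. Every one-pass algorithm that outputs a $(2k-1)$-spanner with probability at least $2/3$ on streams with at most $f$ deletions uses $\Omega(nD)$ bits. This holds even if the graph is always simple, all insertions precede all deletions, and no vertex is heavy.*

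On streams without heavy vertices, the space complexity of stretch $2k-1$ is thus $\tilde\Theta(nD)$. For $k\ge2$, it also follows that $n^{1/k}$ is the threshold beyond which deletions have a polynomial cost. On general streams, the two theorems differ by an additive $2$ in the stretch, and we do not know whether this difference is necessary. Our algorithm needs the stream to be independent of its random choices. It therefore does not subsume the deterministic distance oracles of [KKP26, PT26].

**Technical Highlights.** The algorithm builds on the clustering of Baswana and Sen [BS07] and its streaming versions [FKM+08, Bas08, Elk11]. As in [AGM12, KW14], an edge from a vertex to a cluster is recovered by an $\ell_0$-sampler. With a single pass, two difficulties arise.

First, a deletion must reach the samplers that received the matching insertion, although the clustering has changed in between. We freeze the table of adjacent clusters of a vertex when that vertex is promoted. The destination of an edge can then be recomputed from its endpoints at any later time.

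Second, the endpoints of an edge may lose all their own connections to the clustering. We reconnect them through a second family of samplers, which reports neighbors that have an independent connection to the right cluster.

The resulting structure on $N$ vertices tolerates about $N^{1/k}$ deletions, together with any number of deletions at the two endpoints under consideration. A random partition of the vertices, of the kind used in [DK11, FKN21], reduces the general problem to this case.

The lower bound combines the blow-up of a high-girth graph, used in [BDPV18], with a hidden layering, used in [FKN21, CKL22]. Valid deletions reveal the deleted edges to the algorithm, and this obstructs a standard direct-sum argument. We instead view the entropy of the memory as a submodular function of the set of unrevealed pairs. An averaging argument, related to correlation rounding [RT12], shows that two typical vertices contribute almost independently to this function. This lets us transfer the algorithm's ignorance from pairs within one layer to a pair joining distant layers.

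**Organization.** Section 2 contains preliminaries. Section 3 presents the clustering data structure, and Section 4 uses it to prove Theorem 1.1. Section 5 proves Theorem 1.2.

## 2 Preliminaries

The vertex set is $V=[n]$, where $n$ is at least a sufficiently large constant. Logarithms are to base $2$.

**Streams.** A stream has length $n^{O(1)}$. Each update inserts a copy of a pair $xy$, or deletes a copy that is present. The final graph $G$ consists of the pairs with positive final multiplicity. We write $F$ for the set of pairs that are deleted at least once. A pair outside $F$ that is ever inserted belongs to $G$.

**Samplers.** We use the following consequence of the $\ell_0$-sampler of Jowhari, Sağlam and Tardos.

**Theorem 2.1 ([JST11]).** *For every constant $c$, there is a randomized sketch of $O(\log^3n)$ bits that supports additive updates to an integer vector whose dimension and entries are bounded by $n^{O(1)}$. If the final vector is nonzero, the sketch returns the index of a nonzero coordinate with probability at least $1-n^{-c}$.*

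We call such a sketch a *sampler*. Our vectors are nonnegative, so one additional counter tells whether a vector is zero.

**Submodular Functions.** Let $\varphi$ be a monotone submodular set function, and write
$$\varphi(A\mid C)=\varphi(A\cup C)-\varphi(C),\qquad \iota(X;Y\mid C)=\varphi(X\mid C)-\varphi(X\mid C\cup Y).$$
The quantity $\varphi(A\mid C)$ is nonnegative, nonincreasing in $C$, and subadditive in $A$. In particular, $\iota\ge0$. If $A$ is the disjoint union of $A_1,\dots,A_r$, then adding the parts one at a time gives
$$\sum_{j}\varphi\big(A_j\mid C\cup(A\setminus A_j)\big)\le\varphi(A\mid C).\tag{1}$$

**Observation 2.2.** *For all sets $C$, $X'\subseteq X$, $Y'\subseteq Y$, and every element $e$,*
$$\varphi(e\mid C\cup X'\cup Y')\le\varphi(e\mid C\cup X\cup Y')+\varphi(e\mid C\cup X'\cup Y)+\iota(X;Y\mid C).$$

*Proof.* Let $C'=C\cup X'\cup Y'$. By submodularity and monotonicity,
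$$\varphi(C'\cup X\cup\{e\})+\varphi(C'\cup Y\cup\{e\})\ge\varphi(C'\cup\{e\})+\varphi(C'\cup X\cup Y).$$
Rearranging gives the claim with $\iota(X;Y\mid C')$ as its last term. Expanding the definitions shows that
$$\iota(X;Y\mid C)=\iota(X';Y\mid C)+\iota(X;Y'\mid C\cup X')+\iota(X;Y\mid C').$$
Hence $\iota(X;Y\mid C')\le\iota(X;Y\mid C)$. ∎

## 3 Frozen Cluster Tables

This section describes the main data structure. Its first guarantee below does not depend on the number of deletions incident to $v$ or $w$.

**Theorem 3.1 (Clustering data structure).** *Let $k\le\log n$ and $\delta\le n^{O(1)}$ be positive integers, and let $U\subseteq V$ satisfy $|U|\le\delta^k\log n$. There is a one-pass algorithm that, given a stream on $U$, uses $O(k^2|U|\delta\log^4n)$ bits and outputs a graph $H$. With probability at least $1-n^{-10}$, this graph is a subgraph of the final graph $G$.*

*Moreover, let $vw\in E(G)$. Let $f_0$ be the number of pairs in $F$ that are disjoint from $\{v,w\}$, and let $f_v$ be the number that contain $v$ but not $w$. Then*
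$$\Pr[\mathrm{dist}_H(v,w)\le2k+1]\ge e^{-2}\Big(1-\frac{6f_0}{\delta}\Big)-n^{-10},$$
$$\Pr[\mathrm{dist}_H(v,w)\le2k-1]\ge e^{-2}\Big(1-\frac{6f_0+f_v}{\delta}\Big)-n^{-10}.$$

### 3.1 Labels and Tables

Before reading the stream, we make and store the following independent choices for each $x\in U$:

- a uniform *slot* $\sigma(x)\in[\delta]$;
- for each $0\le i\le k-2$, whether $x$ is *$i$-active*, which happens with probability $1/k$; and
- for each $0\le i\le k-2$, whether $x$ is *$i$-sampled*, which happens with probability $1/\delta$.

We call the last two kinds of choices the *coins of level $i$*.

The structure has levels $0,\dots,k-1$. A vertex $x$ may receive a *label* $c_i(x)\in U$ at level $i$, which never changes afterwards. Initially $c_0(x)=x$, and no other label is defined. A vertex with a level-$i$ label has a *table* $T_i(x)$ of labels, which starts empty. Such a vertex is *open* at level $i$ until it receives a level-$(i+1)$ label. At level $k-1$ it stays open.

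An update to a pair $xy$ starts at level $0$. At level $i$ it is processed in two steps.

1. If the update is an insertion, do the following for $x$, and also with the roles of $x$ and $y$ exchanged. If $x$ is open at level $i$, add $c_i(y)$ to $T_i(x)$. If, in addition, $i\le k-2$, the vertex $y$ is $i$-active, and $c_i(y)$ is $i$-sampled, then set $c_{i+1}(x)=c_i(y)$. In that case $y$ is the *level-$(i+1)$ parent* of $x$, and $xy$ is a *parent edge*.
2. Say that $x$ *captures* the pair if $c_i(y)\in T_i(x)$, and likewise for $y$. If an endpoint captures the pair, the update stops at level $i$. Otherwise it moves to level $i+1$.

An insertion moves up only if neither endpoint was open. Both endpoints then have level-$(i+1)$ labels. In particular, every insertion stops at some level. The next observation shows that deletions are also well defined.

**Observation 3.2.** *All updates to a pair stop at the same level and are captured by the same endpoints. Only the first insertion of a pair can change a label or a table.*

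*Proof.* Consider a level $i$ reached by the first insertion of $xy$. If $x$ is open at that moment, then $c_i(y)$ belongs to $T_i(x)$ from then on. If $x$ is not open, then $T_i(x)$ never changes again. In both cases, whether $x$ captures the pair at level $i$ is permanently decided, and the same holds for $y$. If $x$ is still open at a later insertion of $xy$, then the label is already in its table, and the test for a parent fails just as it did the first time. ∎

### 3.2 Storing the Edges

For each $c\in T_i(x)$, the *cell* $(x,i,c)$ consists of the pairs $xy$ with $c_i(y)=c$ that $x$ captures at level $i$. The first two distinct pairs in a cell are *explicit*. We store them permanently, with counters for their multiplicities. Every other pair $xy$ in the cell is *sketched at $x$*. All updates to it are sent to two samplers:

- the forward sampler $\mathrm{Fwd}(x,i,c)$; and
- the backward sampler $\mathrm{Bwd}(y,i,\sigma(x))$.

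We also store every parent edge with a counter. The samplers use their own independent randomness.

By Observation 3.2, the treatment of a pair is decided at its first insertion, and it can be recomputed at each later update. Therefore all counters are correct, and the vector of each sampler is the multiplicity vector of a set of pairs.

The output $H$ consists of the stored pairs with positive counters, and one pair from each sampler whose vector is nonzero. If no sampler fails, then $H\subseteq G$.

### 3.3 Bounding the Space

The updates that reach level $i$, and all level-$i$ labels, are determined by the stream and the coins of levels below $i$.

**Lemma 3.3.** *With probability at least $1-n^{-11}$, every table has $O(k\delta\log n)$ entries.*

*Proof.* Fix $x$ and $i\le k-2$, and condition on the coins of levels below $i$. Consider the pairs $xy$ that reach level $i$, in order of arrival. Let $y_1,y_2,\dots$ be those neighbors whose level-$i$ label has not appeared earlier in this sequence. These vertices are distinct, and so are their labels. The events "$y_j$ is $i$-active and $c_i(y_j)$ is $i$-sampled" are therefore independent, each with probability $1/(k\delta)$. If the $j$th event occurs, then $|T_i(x)|\le j$. Hence $\Pr[|T_i(x)|>r]\le e^{-r/(k\delta)}$ for every integer $r\ge0$.

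A label at level $k-1$ is $i$-sampled for every $i\le k-2$. The number of such vertices is binomial, with mean $|U|/\delta^{k-1}\le\delta\log n$. A Chernoff bound for this level and a union bound over all tables finish the proof. ∎

If a table exceeds this bound, the algorithm stops and outputs the empty graph. Otherwise each vertex has, at each level, $O(k\delta\log n)$ cells and $\delta$ backward samplers. The total space is $O(k^2|U|\delta\log^4n)$ bits. With a suitable constant in Theorem 2.1, the probability that the algorithm stops or that some sampler fails is at most $n^{-10}$.

### 3.4 Bounding the Stretch

We analyze the process with unbounded tables and with samplers that never fail. The term $n^{-10}$ in Theorem 3.1 accounts for the difference.

Fix $vw\in E(G)$, and let $F_0$ be the set of pairs in $F$ that are disjoint from $\{v,w\}$. Consider four events.

- $\mathcal E_1$: neither $v$ nor $w$ is active at any level.
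- $\mathcal E_2$: no pair in $F_0$ is a parent edge.
- $\mathcal E_3$: no endpoint of a pair in $F_0$ has slot $\sigma(v)$ or $\sigma(w)$.
- $\mathcal E_4$: no pair that joins $v$ to one of its parents belongs to $F$.

**Claim 3.4.** *We have $\Pr[\mathcal E_1]\ge e^{-2}$. Conditioned on $\mathcal E_1$, the events $\mathcal E_2$, $\mathcal E_3$ and $\mathcal E_4$ fail with probabilities at most $2f_0/\delta$, $4f_0/\delta$ and $f_v/\delta$, respectively.*

*Proof.* First, $\Pr[\mathcal E_1]=(1-1/k)^{2(k-1)}\ge e^{-2}$, where the probability is $1$ for $k=1$. Now condition on $\mathcal E_1$, so that neither $v$ nor $w$ is a parent.

Let $y\notin\{v,w\}$. For $y$ to be the level-$(i+1)$ parent of a given vertex $x$, it must be $i$-active, and $c_i(y)$ must be $i$-sampled. Given the coins of lower levels, this has probability at most $1/(k\delta)$. So $y$ is a parent of $x$ at some level with probability at most $1/\delta$. Union bounds give the estimates for $\mathcal E_2$ and $\mathcal E_4$.

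Finally, the pairs in $F_0$ have at most $2f_0$ endpoints. Each of them has slot $\sigma(v)$ or $\sigma(w)$ with probability at most $2/\delta$. ∎

**Claim 3.5.** *If $\mathcal E_1$ and $\mathcal E_2$ hold, then $\mathrm{dist}_H(x,c_i(x))\le i$ for every $x\notin\{v,w\}$ that has a level-$i$ label. If $\mathcal E_4$ holds as well, then the same is true for $x=v$.*

*Proof.* Let $x_i=x$, and for $j=i,\dots,1$ let $x_{j-1}$ be the level-$j$ parent of $x_j$. Then $c_j(x_j)=c_i(x)$ for all $j$, and so $x_0=c_i(x)$. For $j<i$, the vertex $x_j$ is $j$-active, so it is neither $v$ nor $w$.

If $x\notin\{v,w\}$, then every edge of this walk is a parent edge disjoint from $\{v,w\}$. By $\mathcal E_2$ it is never deleted, so it belongs to $H$. If $x=v$, the same argument applies to all edges but the first, which is covered by $\mathcal E_4$. ∎

**Lemma 3.6.** *If $\mathcal E_1,\mathcal E_2,\mathcal E_3$ hold, then $\mathrm{dist}_H(v,w)\le2k+1$. If $\mathcal E_4$ holds as well, then $\mathrm{dist}_H(v,w)\le2k-1$.*

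*Proof.* Assume that $vw\notin E(H)$, since otherwise we are done. Let $i$ be the level at which $vw$ stops. The pair is not explicit in any cell, so it is sketched at each endpoint that captures it.

We first show that $\mathrm{dist}_H(v,w)\le2i+3$. The first three events are symmetric in $v$ and $w$, so for this part we may assume that $w$ captures the pair. Let $c=c_i(v)$.

The vector of $\mathrm{Fwd}(w,i,c)$ is nonzero at $vw$. This sampler therefore contributes to $H$ an edge $wx$ with $c_i(x)=c$. Since $vw\notin E(H)$, we have $x\notin\{v,w\}$. By Claim 3.5,
$$\mathrm{dist}_H(w,c)\le i+1.\tag{2}$$

Similarly, $\mathrm{Bwd}(v,i,\sigma(w))$ contributes an edge $uv$ that is sketched at $u$, where $\sigma(u)=\sigma(w)$ and $u\notin\{v,w\}$. Because $uv$ is sketched at $u$, the cell $(u,i,c)$ has two explicit pairs other than $uv$. At least one of them, say $uy$, has $y\ne w$. This pair is disjoint from $\{v,w\}$, and its endpoint $u$ has slot $\sigma(w)$. By $\mathcal E_3$ it is not in $F$, so it belongs to $H$. Applying Claim 3.5 to $y$ gives $\mathrm{dist}_H(v,c)\le i+2$. Together with (2), this yields $\mathrm{dist}_H(v,w)\le2i+3\le2k+1$.

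Suppose now that $\mathcal E_4$ also holds. If $i\le k-2$, the bound above is already at most $2k-1$. If $i=k-1$, then both endpoints are open, so $w$ captures the pair and (2) holds with $c=c_i(v)$. Claim 3.5 gives $\mathrm{dist}_H(v,c)\le i$. Hence $\mathrm{dist}_H(v,w)\le2i+1=2k-1$. ∎

Theorem 3.1 follows from Claim 3.4, Lemma 3.6 and the bounds of Section 3.3.

## 4 The Streaming Algorithm

We now prove Theorem 1.1. Set
$$h^*=\big(f/n^{1/k}\big)^{k/(2k-1)},\qquad h=\lceil h^*\rceil,\qquad\delta=32\big\lceil(n/h)^{1/k}\big\rceil.$$
Since $1\le f\le n^2$, we have $1\le h\le n$. The value $h^*$ satisfies
$$n^{1/k}(h^*)^{2-1/k}=f,\qquad n^{1/k}(h^*)^{1-1/k}=\sqrt f\big(n/\sqrt f\big)^{1/(2k-1)}.\tag{3}$$
Using $\max\{1,h^*\}\le h\le2\max\{1,h^*\}$, we obtain
$$\delta^k\ge32n/h,\qquad h^2\delta\ge32f,\qquad16D\le h\delta\le128D.\tag{4}$$

**The Algorithm.** We run $\lceil100\log n\rceil$ independent repetitions in parallel and output the union of their results. In one repetition, every vertex is placed in one of $h$ buckets, independently and uniformly. For every unordered pair of buckets, possibly equal, we run a copy of the data structure of Theorem 3.1 on their union. An update is sent to the copy indexed by the buckets of its two endpoints.

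By a Chernoff bound, with probability at least $1-n^{-10}$ every bucket has at most $16(n/h)\log n$ vertices. By (4), every copy then satisfies $|U|\le\delta^k\log n$. If some bucket is larger, the repetition outputs the empty graph.

**Space.** Each vertex takes part in $h$ copies per repetition. One repetition thus uses $O(k^2nh\delta\log^4n)$ bits. By (4), the total is $O(k^2nD\log^5n)$.

**Correctness.** There are $O(n^2\log n)$ copies in all, so the output is a subgraph of $G$ with probability $1-O(1/n)$.

Fix an edge $vw\in E(G)$ and a repetition, and consider the copy that receives $vw$. Let $f_0$ and $f_v$ be the quantities of Theorem 3.1 for this copy. A pair disjoint from $\{v,w\}$ is sent to this copy with probability at most $2/h^2$. Hence
$$\mathbb E[f_0]\le2f/h^2\le\delta/16.$$
A pair $vy$ with $y\ne w$ is sent to this copy with probability $1/h$. If $v$ is not heavy, it follows that
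$$\mathbb E[f_v]\le D/h\le\delta/16.$$

The bounds of Theorem 3.1 are linear in $f_0$ and $f_v$, so we can average them over the choice of buckets. The repetition provides a $v$–$w$ path of length at most $2k+1$ with probability at least $\frac9{16}e^{-2}-2n^{-10}\ge\frac1{20}$. If one of the endpoints is not heavy, call it $v$; the same probability bound then holds for length $2k-1$.

All repetitions fail for $vw$ with probability at most $n^{-5}$. A union bound over the edges of $G$ completes the proof of Theorem 1.1. ∎

## 5 The Lower Bound

Theorem 1.2 follows from an unconditional statement that applies to any graph of high girth.

**Theorem 5.1.** *Let $t$ and $g$ be positive integers. Let $\Gamma$ be a bipartite graph with $N$ vertices, $B\ge1$ edges, maximum degree at most $\Delta$, and no cycle of length at most $t+1$. Suppose that a one-pass algorithm outputs a $t$-spanner with probability at least $2/3$ on streams with $gN$ vertices and at most $2\Delta g^2$ deletions. Then it uses at least $2^{-O(t)}Bg^2$ bits. This holds even for streams that first insert a simple graph of maximum degree at most $g\Delta$ and then only delete edges.*

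For example, let $\Gamma$ be a matching and let $g=\Theta(\sqrt f)$. Then every stretch $t=o(\log n)$ requires $n^{1-o(1)}\sqrt f$ bits, which nearly matches the third row of the table in Section 1.

*Proof of Theorem 1.2, assuming Theorem 5.1.* Suppose first that $f<2n^{1/k}$, so that $D=O(n^{1/k})$. Insert a uniformly random subgraph of a graph with $\Omega(n^{1+1/k})$ edges and girth greater than $2k$. This subgraph is its own only $(2k-1)$-spanner. The algorithm must reproduce it with probability at least $2/3$, which requires $\Omega(n^{1+1/k})$ bits.

Otherwise, let
$$g=\Big\lfloor\min\big\{n/6,\ \big(f/(2n^{1/k})\big)^{k/(2k-1)}\big\}\Big\rfloor,\qquad N_0=\lfloor n/(3g)\rfloor,\qquad\Delta=\lfloor N_0^{1/k}\rfloor.$$
Then $1\le g\le h^*$, $g=\Omega(h^*)$ and $N_0\ge2$, where $h^*$ is as in Section 4. By the girth conjecture, and by passing to a subgraph, there is a bipartite graph on $N_0$ vertices with girth greater than $2k$ and $B=\Theta(N_0^{1+1/k})$ edges, where $B\le N_0^{1+1/k}/2$.

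Split each vertex of degree $d$ into $\lceil d/\Delta\rceil$ vertices of degree at most $\Delta$. This does not decrease the girth. The resulting graph $\Gamma$ has at most $N_0+2B/\Delta\le3N_0\le n/g$ vertices.

By (3), we have $2\Delta g^2\le f$ and $g\Delta\le D$, so no vertex is heavy. Apply Theorem 5.1 with $t=2k-1$, padding with isolated vertices. By (3) again, the bound is $\Omega(Bg^2)=\Omega(n^{1+1/k}g^{1-1/k})=\Omega(nD)$. ∎

It remains to prove Theorem 5.1.

### 5.1 The Hard Distribution

Replace each vertex of $\Gamma$ by a *class* of $g$ vertices. Classes and their vertices are *left* or *right*, according to the bipartition. An edge $PQ$ of $\Gamma$, with $P$ on the left, gives a *block* $b=P\times Q$ of $g^2$ pairs. Let $\Omega$ be the union of all blocks, and let $m=|\Omega|=Bg^2$.

**Types.** Let $L=t+1$ and $\eta=1/(6L)$. Let $\mathcal T$ consist of the $2L-1$ subsets of $[L]$ of the form $\{i\}$ or $\{i,i+1\}$. We draw the following parameters independently.

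- For each side and each $I\in\mathcal T$, a *global parameter* $\alpha_{\mathrm{side},I}$, uniform in $[\eta,2\eta]$.
- For each class $P$ and each $I\in\mathcal T$, a *local parameter* $\beta_{P,I}$. It equals $0$ with probability $1/4$, equals $\eta$ with probability $1/4$, and is otherwise uniform in $(0,\eta)$.

Given the parameters, each vertex $x$ independently receives a *type* $\tau(x)\in\mathcal T\cup\{\emptyset\}$. A vertex of class $P$ receives type $I\in\mathcal T$ with probability $\alpha_{\mathrm{side}(P),I}+\beta_{P,I}$, and type $\emptyset$ with the remaining probability. Each type in $\mathcal T$ has probability between $\eta$ and $3\eta$, so this is well defined.

**Colors.** Each block $b$ independently receives a uniform *color* $\ell(b)\in\{0,1,\dots,L\}$. Define
$$Z_b=\{xy\in b:\ell(b)\in\tau(x)\cap\tau(y)\},\qquad S_b=\{xy\in b:\tau(x)\cap\tau(y)\ne\emptyset\},$$
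$$Z=\bigcup_bZ_b,\qquad Z_{-b}=Z\setminus Z_b,\qquad Z^b=Z_{-b}\cup S_b.$$
Once a left vertex and a right vertex have been specified, an argument $(I,J)$ means that their types are overwritten by $I$ and $J$, respectively. For example, we write $Z^b(I,J)$.

For $b=P\times Q$, let $\mathcal U_b$ be the event that all local parameters of $P$ and $Q$ lie in $(0,\eta)$. Let $\mathbb E_b$ denote expectation conditioned on $\mathcal U_b$. Since $\Pr[\mathcal U_b]\ge2^{-4L}$, every nonnegative random variable $W$ satisfies
$$\mathbb E_b[W]\le2^{4L}\,\mathbb E[W].\tag{5}$$

**The stream.** Choose a uniform block $b=P\times Q$ and a uniform pair $uv\in b$, with $u\in P$. Draw the parameters, types and colors conditioned on $\mathcal U_b$. Overwrite the types of $u$ and $v$ by $\{1\}$ and $\{L\}$, and let $Z^*=Z^b(\{1\},\{L\})$. Note that $uv\notin Z^*$.

Independently, draw uniform bits $(\xi_e)_{e\in\Omega}$. The stream first inserts the pairs $e$ with $\xi_e=1$. It then deletes every present pair that has an endpoint in $P\cup Q$ and is not in $Z^*\cup\{uv\}$. Both parts list their pairs in a fixed order. There are at most $2\Delta g^2$ deletions, and all degrees are at most $g\Delta$.

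**Lemma 5.2.** *The final graph has no $u$–$v$ path of length at most $t$, except possibly the edge $uv$.*

*Proof.* Suppose that there is such a path. Let $u=x_0,x_1,\dots,x_r=v$ be its vertices in $P\cup Q$, in order. We claim that the types of $x_j$ and $x_{j+1}$ intersect for every $j$.

If these vertices are consecutive on the path, then $x_jx_{j+1}\in S_b$, and the claim holds. Otherwise, the part of the path between them projects to a walk in $\Gamma$ of length at most $t$ whose interior avoids $P$ and $Q$. If this walk joined $P$ to $Q$, or if its first and last edges were different, then $\Gamma$ would have a cycle of length at most $t+1$. So the walk leaves and returns through the same block $b'\ne b$. The two corresponding edges of the path survived the deletions, so both types contain $\ell(b')$.

Every nonempty type consists of one integer or two consecutive integers. By induction, $\max\tau(x_j)\le j+1$. The type of $x_{r-1}$ contains $L$, so $r\ge L>t$, a contradiction. ∎

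### 5.2 From the Memory to a Submodular Function

Suppose that the algorithm uses $s$ bits. Fix its random choices so that it succeeds with probability at least $2/3$ on the distribution above. Let $M$ be its memory after the insertions, which is a function of $\xi$. For $A\subseteq\Omega$, define the conditional Shannon entropy
$$\varphi(A)=\mathsf H\big(M\mid\xi_{\Omega\setminus A}\big).$$
Then $0\le\varphi\le s$. Since the bits are independent and uniform, for $e\notin A$ we have
$$\varphi(e\mid A)=1-\mathsf H\big(\xi_e\mid M,\ \xi_{\Omega\setminus(A\cup\{e\})}\big).\tag{6}$$
This is nonnegative and nonincreasing in $A$. Hence $\varphi$ is monotone and submodular.

For $I,J\in\mathcal T$, let
$$\mu(I,J)=\frac1m\sum_b\sum_{uv\in b}\mathbb E_b\Big[\varphi\big(uv\mid Z^b(I,J)\setminus\{uv\}\big)\Big],$$
where the overwritten types are those of $u$ and $v$.

**Observation 5.3.** $\mu(\{1\},\{L\})\ge0.08$.

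*Proof.* By Lemma 5.2, a $t$-spanner of the final graph contains $uv$ if and only if $\xi_{uv}=1$. The deletions are determined by $b$, $uv$, $Z^*$ and the bits outside $Z^*\cup\{uv\}$. These data and $M$ therefore predict $\xi_{uv}$ with probability at least $2/3$. By Fano's inequality, the conditional entropy of $\xi_{uv}$ is at most the binary entropy of $1/3$, which is below $0.92$. The triple $(b,uv,Z^*)$ is independent of $\xi$, so (6) gives the claim. ∎

We will bound $\mu(\{1\},\{L\})$ from above using second differences. Let $\Phi$ be a function of the types and colors, let $x$ be a left vertex, and let $y$ be a right vertex. Overwriting the types of $x$ and $y$, define
$$\nabla^{IJ}_{xy}\Phi=\Phi(I,\emptyset)+\Phi(\emptyset,J)-\Phi(\emptyset,\emptyset)-\Phi(I,J).$$

Let $W$ be any of $Z$, $Z_{-b}$ and $Z^b$. The sets $W(I,\emptyset)$ and $W(\emptyset,J)$ have intersection $W(\emptyset,\emptyset)$ and union $W(I,J)\setminus\{xy\}$. Put $\gamma_{xy}(W)=\varphi(xy\mid W(I,J)\setminus\{xy\})$ if $xy\in W(I,J)$, and $\gamma_{xy}(W)=0$ otherwise. Then
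$$\nabla^{IJ}_{xy}\varphi(W)+\gamma_{xy}(W)=\iota\big(W(I,\emptyset);W(\emptyset,J)\mid W(\emptyset,\emptyset)\big)\ge0.\tag{7}$$

**Lemma 5.4.** *Let $\varepsilon=5(L+1)2^{4L}s/(\eta^2m)$. For all $I,J\in\mathcal T$:*

1. *if $I\cap J\ne\emptyset$, then $\mu(I,J)\le\varepsilon$; and*
2. *$\frac1m\sum_b\sum_{uv\in b}\mathbb E_b\big[\nabla^{IJ}_{uv}\varphi(Z^b)\big]\le\varepsilon$.*

The lemma is proved in Section 5.3. We first show that it implies the theorem.

*Proof of Theorem 5.1.* Fix $1\le i<j\le L$, and let $I=\{i,i+1\}$ and $J=\{j-1,j\}$. For $uv\in b$, apply Observation 2.2 with $e=uv$, $C=Z^b(\emptyset,\emptyset)$, and
$$X'=Z^b(\{i\},\emptyset),\quad X=Z^b(I,\emptyset),\quad Y'=Z^b(\emptyset,\{j\}),\quad Y=Z^b(\emptyset,J).$$
Average the resulting inequality as in the definition of $\mu$.

By (7), the $\iota$ term is the sum of a $\nabla$ term and a $\gamma$ term. The first has average at most $\varepsilon$, by part 2 of Lemma 5.4. The second is zero if $I\cap J=\emptyset$, and otherwise it has average at most $\varepsilon$, by part 1. Shrinking a type can only increase $\mu$, so
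$$\begin{aligned}\mu(\{i\},\{j\})&\le\mu(I,\{j\})+\mu(\{i\},J)+2\varepsilon\\&\le\mu(\{i+1\},\{j\})+\mu(\{i\},\{j-1\})+2\varepsilon.\end{aligned}$$

Part 1 also gives $\mu(\{i\},\{i\})\le\varepsilon$. By induction on $j-i$, we get $\mu(\{i\},\{j\})\le(3\cdot2^{j-i}-2)\varepsilon$. Observation 5.3 now yields $0.08\le3\cdot2^{L-1}\varepsilon$. Hence $s\ge2^{-O(t)}m$. ∎

### 5.3 Averaging over Types: Proof of Lemma 5.4

Let $\Phi_b=\varphi(S_b\mid Z_{-b})\ge0$, so that
$$\varphi(Z^b)=\varphi(Z_{-b})+\Phi_b.\tag{8}$$
The global parameters will control the first term, and the local parameters will control the second.

**Claim 5.5.** $\sum_b\mathbb E[\Phi_b]\le(L+1)s$.

*Proof.* The set $S_b$ is the union of the values of $Z_b$ over the $L+1$ possible colors of $b$, and $Z_{-b}$ does not depend on that color. By subadditivity, $\mathbb E[\Phi_b]\le(L+1)\,\mathbb E[\varphi(Z_b\mid Z_{-b})]$. By (1), $\sum_b\varphi(Z_b\mid Z_{-b})\le s$. ∎

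**Claim 5.6.** *Let $\mathcal X$ be a set of left vertices and $\mathcal Y$ a set of right vertices. Let $a$ be a parameter that contributes to the probability of type $I$ exactly on $\mathcal X$. Let $a'$ be a parameter that contributes to the probability of type $J$ exactly on $\mathcal Y$. Suppose that $a$ and $a'$ are uniform on $(a_0,a_0+\eta)$ and $(a'_0,a'_0+\eta)$, independently of each other and of the other parameters. For $\Phi\ge0$, let $\Psi(a,a')$ be the expectation of $\Phi$ when these two parameters are fixed. Then*
$$\sum_{x\in\mathcal X,\ y\in\mathcal Y}\mathbb E\big[\nabla^{IJ}_{xy}\Phi\big]\le\frac{\Psi(a_0+\eta,a'_0)+\Psi(a_0,a'_0+\eta)}{\eta^2}.$$

*Proof.* Given all parameters, the expectation of $\Phi$ is multilinear in the type distributions of the individual vertices. Increasing $a$ moves probability from $\emptyset$ to $I$ at every vertex of $\mathcal X$, and $a'$ acts in the same way on $\mathcal Y$. So $\Psi$ is a polynomial, and
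$$-\frac{\partial^2\Psi}{\partial a\,\partial a'}=\sum_{x\in\mathcal X,\ y\in\mathcal Y}\mathbb E\big[\nabla^{IJ}_{xy}\Phi\mid a,a'\big].$$
Average this identity over the square of side $\eta$. The left side becomes $\eta^{-2}$ times an alternating sum of the four corner values of $\Psi$. Dropping the two values that appear with a negative sign gives the claim. ∎

**Claim 5.7.** *For all $I,J\in\mathcal T$,*
$$\sum_b\sum_{xy\in b}\mathbb E_b\big[\nabla^{IJ}_{xy}\varphi(Z_{-b})\big]\le3(L+1)2^{4L}s/\eta^2.$$

*Proof.* Apply Claim 5.6 to $\Phi=\varphi(Z)$ with the parameters $\alpha_{\mathrm{left},I}$ and $\alpha_{\mathrm{right},J}$. Summing over all left vertices $x$ and all right vertices $y$, we get
$$\sum_{x,y}\mathbb E\big[\nabla^{IJ}_{xy}\varphi(Z)\big]\le2s/\eta^2.$$

Given the parameters, the colors and all other types, the actual types of $x$ and $y$ are $I$ and $J$ with probability at least $\eta^2$. Hence, by (1),
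$$\eta^2\sum_{x,y}\mathbb E[\gamma_{xy}(Z)]\le\mathbb E\Big[\sum_{e\in Z}\varphi(e\mid Z\setminus\{e\})\Big]\le s.$$

The random variables $\nabla^{IJ}_{xy}\varphi(Z)+\gamma_{xy}(Z)$ are nonnegative by (7), and their expectations sum to at most $3s/\eta^2$. Keep only the terms with $xy$ in some block $b$, and restrict each of them to the event $\ell(b)=0$. On this event, $Z=Z_{-b}$ for every choice of types, and $\gamma_{xy}(Z)=0$. The event has probability $1/(L+1)$ and is independent of all other choices. Therefore
$$\sum_b\sum_{xy\in b}\mathbb E\big[\nabla^{IJ}_{xy}\varphi(Z_{-b})\big]\le3(L+1)s/\eta^2.$$

For $xy\in b$ we have $\gamma_{xy}(Z_{-b})=0$, so the random variables in this sum are nonnegative by (7). The claim follows from (5). ∎

**Claim 5.8.** *For all $I,J\in\mathcal T$,*
$$\sum_b\sum_{xy\in b}\mathbb E_b\big[\nabla^{IJ}_{xy}\Phi_b\big]\le2(L+1)2^{4L}s/\eta^2.$$

*Proof.* Fix $b=P\times Q$ and condition on $\mathcal U_b$. Apply Claim 5.6 to $\Phi_b$ with the parameters $\beta_{P,I}$ and $\beta_{Q,J}$.

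Each corner value is a conditional expectation of $\Phi_b$ under the original distribution. The conditioning event prescribes an endpoint of $[0,\eta]$ for each of these two parameters. It also requires the other $4L-4$ local parameters of $P$ and $Q$ to lie in $(0,\eta)$. This event has probability $4^{-2}\cdot2^{-(4L-4)}=2^{-4L}$.

Each corner value is thus at most $2^{4L}\mathbb E[\Phi_b]$. Summing over $b$ and using Claim 5.5 gives the bound. ∎

Part 2 of Lemma 5.4 follows from (8) and Claims 5.7 and 5.8.

For part 1, suppose that $I\cap J\ne\emptyset$, and let $uv\in b$. Given the parameters, the colors and all other types, the actual types of $u$ and $v$ are $I$ and $J$ with probability at least $\eta^2$. In that case $uv\in S_b$. By (1) and (5),
$$\eta^2\sum_{uv\in b}\mathbb E_b\big[\varphi(uv\mid Z^b(I,J)\setminus\{uv\})\big]\le\mathbb E_b\Big[\sum_{e\in S_b}\varphi(e\mid Z^b\setminus\{e\})\Big]\le\mathbb E_b[\Phi_b]\le2^{4L}\mathbb E[\Phi_b].$$
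Summing over $b$ and using Claim 5.5 gives $\mu(I,J)\le(L+1)2^{4L}s/(\eta^2m)\le\varepsilon$. This proves Lemma 5.4. ∎
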